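# A short proof of the Pólya-type inequalities for the Robin Laplacian on rectangles and unions of rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitas and Kennedy proved that, at fixed area, the smallest possible $k$-th Robin eigenvalue has order $k^{2/3}$ among rectangles and order $k^{1/2}$ among disjoint unions of rectangles. They also showed that $k$ equal squares are optimal for large $k$. We give a short, self-contained proof of these results, with better constants in the hypotheses. The idea is to ask how much area a rectangle needs in order to have $N$ eigenvalues below a given level. The answer is controlled by an explicit function, and it adds over the components of a union. The method also works in higher dimensions.

## 1. Results and background

Fix $\alpha>0$. Let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the eigenvalues of

$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u+\alpha u=0\ \text{ on }\partial\Omega,$$

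and put $N_\Omega(\lambda)=\#\{k:\lambda_k(\Omega)\le\lambda\}$. For a disjoint union of rectangles, $N_\Omega$ is the sum of the counting functions of the components.

Fix an area $A>0$. Let $\lambda_k^*$ be the infimum of $\lambda_k$ over rectangles of area $A$, and $\lambda_k^+$ the infimum over disjoint unions of rectangles of total area $A$. Let $U_k$ be the disjoint union of $k$ equal squares of total area $A$. Set

$$\beta=\frac{\pi^2\alpha}{\pi^2+2\alpha\sqrt A},\qquad M_k=3\Big(\frac{\pi\alpha k}{A}\Big)^{2/3}.$$

The main theorem of Freitas and Kennedy [4] is the following.

**Theorem 1 (Pólya-type inequalities).** *There are $c_r,c_u>0$, depending only on $\alpha$ and $A$, such that for all $k\ge1$*

$$c_r k^{2/3}\le\lambda_k^*<M_k,\qquad c_u k^{1/2}\le\lambda_k^+<4\alpha\sqrt{k/A}.$$

*In particular, the exponents $2/3$ and $1/2$ are optimal.*

They deduce it from more detailed results on extremal domains, which we also prove.

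**Theorem 2 (equal squares).**

*(a) If $\alpha\le\frac{\pi^2}{9}\sqrt{k/A}$, then $U_k$ is the unique minimiser for $\lambda_k^+$, up to rigid motions of its components, and*

$$\frac{4\pi^2k\alpha}{\pi^2\sqrt{Ak}+2A\alpha}<\lambda_k^+<4\alpha\sqrt{k/A}.$$

*(b) If $k\ge3$ and $\alpha\ge21\sqrt{k/A}$, then $U_k$ is not a minimiser.*

The condition $k\ge3$ is necessary, because $U_1$ and $U_2$ are minimisers for every $\alpha$ [4, §4].

**Theorem 3 (optimal rectangles).** *The infimum $\lambda_k^*$ is attained. If $\alpha^2A\le\pi^4k/12^3$, then*

$$\lambda_k^*>3\Big(\frac{\pi\beta(k-1)}{A}\Big)^{2/3}.$$

*As $k\to\infty$, we have $\lambda_k^*/M_k\to1$, and the long side of any minimiser is asymptotic to $(\pi^2A/\alpha)^{1/3}k^{2/3}$.*

### Previous work

Antunes, Freitas and Kennedy [1] used $k$ equal balls to show that minimal Robin eigenvalues grow more slowly than Weyl's law predicts. Theorems 1–3 are due to Freitas and Kennedy [4], apart from these improvements:

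| | In [4] | Here |
|---|---|---|
| Threshold in Theorem 2(a) | $\frac{\pi^2}{18}(7-2\sqrt{10})\approx0.370$ | $\pi^2/9\approx1.097$ |
| Proved threshold in Theorem 2(b) | $5\pi^2/2\approx24.7$ | $21$ |
| Hypothesis and factor in Theorem 3 | $18^3$ and $k-2$ | $12^3$ and $k-1$ |
| Optimal long side | order $k^{2/3}$ | exact asymptotics |

The case $k=1$, minimality of the square or cube, has other proofs by Keady and Wiwatanapataphee [5] and by Laugesen [6]. Baur and Larson [2] recently proved Pólya's inequality with the Weyl constant on boxes when $\alpha/\sqrt\lambda$ is large enough. That regime excludes fixed $\alpha$ and large $k$. I know of no proof of Theorems 1–3 other than the original one.

### What is new

The main contribution is the proof. The argument in [4] uses:

- the existence of optimal unions;
- isoperimetric inequalities for $\lambda_1$ and $\lambda_2$;
- a fundamental gap inequality and nodal domains;
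- a Neumann lattice count in several ranges of aspect ratios;
- a Robin version of the Wolf–Keller principle, followed by induction on $k$.

We replace all of these by inequalities of the form $N_R(\lambda)\le c\,|R|$ for a single rectangle $R$. Theorem 1 then needs no extremal theory, and Theorem 2(a) follows by summing one sharp inequality over the components. The only outside facts used are separation of variables, the partial fraction expansion of the cotangent, and the Cauchy–Schwarz (or Hölder) and AM–GM inequalities. Section 6 proves higher-dimensional statements that were predicted in [4, §9].

Some ingredients are borrowed. The test domains, the special role of the modes $(i,1)$, and the idea of enclosing the modes in a box of indices come from [4]. Estimate (4) below also appears there, as a consequence of an inequality of Becker and Stark [3]; we include a proof. The integral representation in (1) and the resulting log-convexity were used for the first eigenvalue in [5].

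## 2. Intervals and rectangles

Let $0<\mu_1(a)<\mu_2(a)<\cdots$ be the Robin eigenvalues of the interval $(0,a)$. They are not explicit functions of $a$, but their inverse functions are. For $t>0$ and $j\ge1$ put

$$\ell(t)=\frac{2}{\sqrt t}\arctan\frac{\alpha}{\sqrt t}=\int_0^\alpha\frac{2\,dx}{t+x^2},\qquad L_j(t)=\ell(t)+\frac{(j-1)\pi}{\sqrt t}.\tag{1}$$

Each $L_j$ is a decreasing bijection of $(0,\infty)$. Moreover $0<\ell(t)<\pi/\sqrt t$, and the integral shows that $t\,\ell(t)$ is strictly increasing.

Up to a factor, the solution of $-u''=tu$ with $u'(0)=\alpha u(0)$ is

$$u(x)=\cos\big(\sqrt t\,(x-\ell(t)/2)\big).$$

It satisfies $u'(a)=-\alpha u(a)$ exactly when $a-\ell(t)\in(\pi/\sqrt t)\mathbb Z$, that is, when $a=L_j(t)$ for some $j\ge1$. Hence $\mu_j$ is the inverse function of $L_j$, and

$$\mu_j(a)\le t\iff a\ge L_j(t).\tag{2}$$

From $0<\ell(t)<\pi/\sqrt t$ we obtain

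$$L_j(t)\ge j\,\ell(t)\quad(\text{strictly if }j\ge2),\qquad \frac{(j-1)^2\pi^2}{a^2}<\mu_j(a)<\frac{j^2\pi^2}{a^2}.\tag{3}$$

We also need

$$\frac{2\alpha}{b\,(1+2\alpha b/\pi^2)}<\mu_1(b)<\frac{2\alpha}{b}.\tag{4}$$

To prove this, write $\mu=\mu_1(b)$ and $y=b\sqrt\mu/2\in(0,\pi/2)$. Then $\alpha=\sqrt\mu\tan y$, so

$$\frac4{b^2}\Big(\frac1\mu-\frac b{2\alpha}\Big)=\frac{1-y\cot y}{y^2}=\sum_{p\ge1}\frac{2}{p^2\pi^2-y^2}.$$

The sum is positive and increasing in $y$, and equals $4/\pi^2$ at $y=\pi/2$. Thus $0<1/\mu-b/(2\alpha)<b^2/\pi^2$, which is (4).

**Counting lemma.** *Let $R$ be a rectangle with sides $a\ge b$, and suppose $N=N_R(\lambda)\ge1$. There are integers $m\ge n\ge1$ such that*

$$N\le mn,\qquad a\ge L_m(\lambda),\qquad b\ge L_n(\lambda),$$

*and such that $\mu_N(a)+\mu_1(b)\le\lambda$ if $n=1$.*

*Proof.* Let $m$ and $n$ count the eigenvalues $\le\lambda$ of the intervals $(0,a)$ and $(0,b)$. The eigenvalues of $R$ are the sums $\mu_i(a)+\mu_j(b)$, and such a sum can be $\le\lambda$ only if $i\le m$ and $j\le n$. So $N\le mn$. The inequality $m\ge n$ and the bounds on $a$ and $b$ follow from (2). If $n=1$, the eigenvalues counted by $N$ are $\mu_i(a)+\mu_1(b)$ for $1\le i\le N$. ∎

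## 3. Proof of Theorem 1

**Unions.** By the lemma and (3), every rectangle satisfies

$$N_R(\lambda)\,\ell(\lambda)^2\le|R|.$$

Sum this over the components of $\Omega$, with $\lambda=\lambda_k(\Omega)$. We get $\ell(\lambda)\le s:=\sqrt{A/k}$, which by (2) means $\lambda\ge\mu_1(s)$. On the other hand, $\lambda_k(U_k)=2\mu_1(s)$. Since $s\le\sqrt A$, estimate (4) gives

$$\frac{2\beta}{s}<\mu_1(s)\le\lambda_k^+\le2\mu_1(s)<\frac{4\alpha}{s}.$$

This is the assertion for unions, with $c_u=2\beta/\sqrt A$.

**Rectangles, lower bound.** Apply the lemma with $ab=A$ and $\lambda=\lambda_k(R)$, so that $N\ge k$.

Suppose $n\ge2$. Since $L_j(\lambda)>j\pi/(2\sqrt\lambda)$ for $j\ge2$, we have $A>mn\pi^2/(4\lambda)$. Hence

$$\lambda_k(R)>\frac{\pi^2k}{4A}.\tag{5}$$

Suppose $n=1$. Then $\lambda\ge\mu_k(a)+\mu_1(b)$. By (3) and (4),

$$\lambda_k(R)>\Big(\frac{\pi(k-1)b}{A}\Big)^2+\frac{2\alpha}{b\,(1+2\alpha b/\pi^2)}\ \ge\ 3\Big(\frac{\pi\beta(k-1)}{A}\Big)^{2/3}.\tag{6}$$

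The last step uses $b\le\sqrt A$ and AM–GM in the form $x^2b^2+2\beta/b\ge3(x\beta)^{2/3}$.

For $k\ge2$, one of (5) and (6) applies and $k-1\ge k/2$. For $k=1$ we have $\lambda_1^*\ge\lambda_1^+\ge c_u$. So we may take

$$c_r=\min\Big\{c_u,\ \frac{\pi^2}{4A},\ 3\Big(\frac{\pi\beta}{2A}\Big)^{2/3}\Big\}.$$

**Rectangles, upper bound.** Take the rectangle with sides $b_k=\big(\alpha A^2/(\pi^2k^2)\big)^{1/3}$ and $A/b_k$. By (3) and (4),

$$\lambda_k^*\le\mu_k(A/b_k)+\mu_1(b_k)<\Big(\frac{\pi kb_k}{A}\Big)^2+\frac{2\alpha}{b_k}=\frac{M_k}3+\frac{2M_k}3=M_k.\tag{7}$$

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Dilating a domain by a factor $c$ and replacing $\alpha$ by $\alpha/c$ divides all eigenvalues by $c^2$ and preserves $\alpha\sqrt A$. So we may assume $A=k$, and then $U_k$ consists of unit squares. Put

$$\tau=\mu_1(1),\qquad \Lambda=\lambda_k(U_k)=2\tau,$$

so that $\ell(\tau)=1$.

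**(a)** Here $\alpha\le\pi^2/9$. We claim that every rectangle $R$ satisfies

$$N_R(\Lambda)\le|R|,\quad\text{with equality only for the unit square.}\tag{8}$$

This is clear if $N=N_R(\Lambda)$ is zero. Otherwise apply the lemma.

*Case $n\ge2$.* Since $t\,\ell(t)$ is increasing, $\ell(\Lambda)>1/2$. By (4), $\Lambda<4\alpha\le4\pi^2/9$, so $\pi/\sqrt\Lambda>3/2$. Therefore

$$L_j(\Lambda)>\tfrac12+\tfrac32(j-1)\ge j\qquad(j\ge2),$$

and $ab>mn\ge N$.

*Case $n=1$.* Put $t=\mu_N(a)$ and $v=\mu_1(b)$, so that $t+v\le2\tau$. By AM–GM,

$$\sqrt{(t+x^2)(v+x^2)}\le\tau+x^2,$$

with equality only if $t=v=\tau$. By (3) and Cauchy–Schwarz,

$$ab=L_N(t)\,\ell(v)\ge N\ell(t)\,\ell(v)\ge N\bigg(\int_0^\alpha\frac{2\,dx}{\sqrt{(t+x^2)(v+x^2)}}\bigg)^2\ge N\ell(\tau)^2=N.$$

Equality forces $N=1$ and $t=v=\tau$, that is, $a=b=1$. This proves (8).

Now let $\Omega$ be a disjoint union of rectangles $R_i$ with total area $k$, and suppose $\lambda_k(\Omega)\le\Lambda$. Then

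$$k\le N_\Omega(\Lambda)=\sum_iN_{R_i}(\Lambda)\le\sum_i|R_i|=k.$$

Equality must hold in (8) for every $R_i$, so $\Omega$ consists of $k$ unit squares. Thus $U_k$ is the unique minimiser. In the original scale, $\lambda_k^+=2\mu_1(\sqrt{A/k})$, and the two-sided estimate is (4).

**(b)** Here $\alpha\ge21$. We have

$$\ell(t)=\frac\pi{\sqrt t}-\int_\alpha^\infty\frac{2\,dx}{t+x^2}>\frac\pi{\sqrt t}-\frac2\alpha.$$

At $t=\tau$ this gives $\pi/\sqrt\tau<23/21<\sqrt{6/5}$, so $\Lambda>5\pi^2/3$.

By (3), the modes $(1,1)$, $(1,2)$ and $(2,1)$ of a square of area $S$ have eigenvalues below $5\pi^2/S$. If $k=3$, the square of area $3$ therefore has $\lambda_3<\Lambda$.

If $k>3$, choose $S<3$ with $5\pi^2/S<\Lambda$. Take one square of area $S$, and divide the remaining area $k-S$ among $k-3$ equal squares. These have side greater than $1$, so each has an eigenvalue below $\Lambda$. The union has $\lambda_k<\Lambda$. ∎

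**Remark.** The two corollaries in the introduction of [4] follow. For fixed $\alpha$ and $A$, part (a) gives $\lambda_k^+=2\mu_1(\sqrt{A/k})$ for all large $k$. So $\lambda_k^+$ has the same asymptotic expansion as $\lambda_k(U_k)$, with leading term $4\alpha\sqrt{k/A}$. The infimum of $\lambda_1+\dots+\lambda_k$ over unions lies between

$$\sum_{j\le k}\lambda_j^+\sim\frac{8\alpha}{3\sqrt A}\,k^{3/2}\qquad\text{and}\qquad k\lambda_k(U_k)\sim\frac{4\alpha}{\sqrt A}\,k^{3/2}.$$

We do not determine the best threshold in Theorem 2, which is expected in [4] to be about $7.58$.

## 5. Proof of Theorem 3

The eigenvalue $\lambda_k(R)$ is the $k$-th smallest of the numbers $\mu_i(A/b)+\mu_j(b)$ with $i,j\le k$. It is therefore continuous in the short side $b\in(0,\sqrt A]$. By (4) it tends to infinity as $b\to0$. So a minimiser exists.

The condition $\alpha^2A\le\pi^4k/12^3$ is equivalent to $M_k\le\pi^2k/(4A)$. Under this condition, (7) shows that a minimiser cannot satisfy (5). It therefore satisfies (6), which gives the stated lower bound.

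The condition holds for all large $k$. For the short side $b$ of a minimiser, (6) and (7) give $(\pi(k-1)b/A)^2<M_k$, so $b\to0$ as $k\to\infty$. Put $r=b/b_k$ and divide the first inequality of (6) by $M_k/3$. This yields

$$(1-o(1))\Big(r^2+\frac2r\Big)<\frac{3\lambda_k^*}{M_k}<3.$$

Since

$$r^2+\frac2r=3+(r-1)^2\Big(1+\frac2r\Big),$$

we conclude that $\lambda_k^*/M_k\to1$ and $r\to1$. The long side is thus asymptotic to $A/b_k=(\pi^2A/\alpha)^{1/3}k^{2/3}$. ∎

## 6. Higher dimensions

This section is not needed for Theorems 1–3.

**Theorem 4.** *Fix $d\ge2$, $\alpha>0$ and a volume $V>0$.*

*(a) The infimum of $\lambda_k$ has order $k^{1/d}$ over disjoint unions of boxes in $\mathbb R^d$ of total volume $V$. It has order $k^{2/(2d-1)}$ over single boxes of volume $V$.*

*(b) If $\alpha\le\frac{\pi^2}{8e^2d}(k/V)^{1/d}$, the unique minimiser among disjoint unions of boxes consists of $k$ equal cubes.*

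*Proof.* Let $R$ be a box with sides $a_1,\dots,a_d$ and $N_R(\lambda)\ge1$. Let $n_i\ge1$ count the eigenvalues $\le\lambda$ of $(0,a_i)$. As in Sections 2 and 3,

$$N_R(\lambda)\le\prod_in_i,\qquad a_i\ge n_i\,\ell(\lambda),\qquad a_i>\frac{\pi n_i}{2\sqrt\lambda}\ \text{ if }n_i\ge2.\tag{9}$$

(a) Summing $N_R(\lambda)\,\ell(\lambda)^d\le|R|$ over the components gives $\lambda_k(\Omega)\ge\mu_1((V/k)^{1/d})$. For $k$ equal cubes, $\lambda_k$ is exactly $d$ times this bound. By (4), both have order $k^{1/d}$.

For a single box, put $\lambda=\lambda_k(R)$. We have just shown $\lambda\ge\mu_1(V^{1/d})$, which settles $k=1$. Since $t\,\ell(t)$ is increasing, it also gives $\ell(\lambda)\ge c/\lambda$ with $c=c(d,\alpha,V)>0$. If $k\ge2$, then some $n_i\ge2$, and (9) gives

$$V\ge k\,\frac{\pi}{2\sqrt\lambda}\Big(\frac c\lambda\Big)^{d-1}.$$

This is the required lower bound on $\lambda$. For the upper bound, take $d-1$ sides equal to $b=k^{-2/(2d-1)}$ and one side equal to $Vb^{1-d}$. By (3) and (4), this box has

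$$\lambda_k<\Big(\frac{\pi^2}{V^2}+2(d-1)\alpha\Big)k^{2/(2d-1)}.$$

(b) Scale so that $V=k$. Put $\tau=\mu_1(1)$ and take $\lambda=d\tau$, the first eigenvalue of the unit cube. By (4), $\lambda<2d\alpha\le\pi^2/(4e^2)$. As in Section 4, it suffices to prove $N_R(\lambda)\le|R|$, with equality only for the unit cube. We may assume $N_R(\lambda)\ge1$.

Suppose that $p$ sides have $n_i\ge2$. By (9), each of them satisfies $a_i>e\,n_i$. The other $q=d-p$ sides have $n_i=1$ and $a_i=\ell(t_i)$, where $t_i=\mu_1(a_i)$ and $\sum t_i\le d\tau$. If $q\ge1$, then Hölder's inequality, AM–GM and the monotonicity of $t\,\ell(t)$ give

$$\prod_{n_i=1}a_i\ge\ell(d\tau/q)^q\ge(q/d)^q=(1+p/q)^{-q}\ge e^{-p}.$$

If $q=0$, the empty product is also at least $e^{-p}$. Hence $|R|\ge\prod_in_i\ge N_R(\lambda)$, and the first inequality is strict if $p\ge1$. If $p=0$, equality in AM–GM forces every $t_i=\tau$, so $R$ is the unit cube. ∎

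## References

[1] P. R. S. Antunes, P. Freitas and J. B. Kennedy, *Asymptotic behaviour and numerical approximation of optimal eigenvalues of the Robin Laplacian*, ESAIM Control Optim. Calc. Var. 19 (2013), 438–459. arXiv:1204.0648.

[2] M. Baur and S. Larson, *Robin counting functions on cuboids in the critical scaling regime*, arXiv:2609.02297 (2026).

[3] M. Becker and E. L. Stark, *On a hierarchy of quolynomial inequalities for tan x*, Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz. 602–633 (1978), 133–138.

[4] P. Freitas and J. B. Kennedy, *Extremal domains and Pólya-type inequalities for the Robin Laplacian on rectangles and unions of rectangles*, Int. Math. Res. Not. (2021). arXiv:1805.10075. Section numbers and constants refer to the 2018 arXiv version.

[5] G. Keady and B. Wiwatanapataphee, *Inequalities for the fundamental Robin eigenvalue of the Laplacian for box-shaped domains*, arXiv:1705.09147 (2017).

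[6] R. S. Laugesen, *The Robin Laplacian — spectral conjectures, rectangular theorems*, J. Math. Phys. 60 (2019), 121507. arXiv:1905.07658.
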